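# The Bubble Wall Velocity in Local Thermal Equilibrium with Full Effective Potential: Existence, Uniqueness and a Sharp Bound on the Energy Budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a full effective potential, the bubble wall velocity in local thermal equilibrium (LTE) and the kinetic energy fraction $K$ have so far been obtained numerically, one parameter point at a time. We treat the problem analytically for spherical bubbles, temperature-dependent sound speeds and any transition strength. Under three explicit conditions on the equation of state, we prove: (1) An LTE deflagration or hybrid exists exactly when $T_{\min}\le T_N<T_c$, where $T_{\min}$ follows from algebraic equations. It is unique, and its velocity increases strictly with supercooling. (2) Every deflagration or hybrid whose wall produces entropy is slower than this solution. (3) There is at most one LTE detonation. It bounds detonation velocities from below and never occurs without an LTE deflagration or hybrid. (4) For any wall velocity and friction, $K\le 2\Delta V_{\rm eff}(T_N)/\rho_{\rm tot}$. The factor 2 is optimal for every such potential.

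## 1 Introduction

A first-order phase transition in the early universe can generate the baryon asymmetry and a gravitational wave background. Predictions for both depend on the wall velocity $\xi_w$, and the gravitational wave amplitude also depends on the kinetic energy fraction $K$ [1]. Computing $\xi_w$ from Boltzmann equations is expensive, so hydrodynamic estimates are widely used.

Heating of the plasma resists the wall even in LTE [2], and entropy conservation then supplies the matching condition that fixes $\xi_w$ [3]. For constant sound speeds, Ref. [4] solved the resulting equations numerically and found the LTE detonations to be unstable. In the same model, Ref. [5] studied the strongest transition that admits a hybrid, and Ref. [6] showed that LTE gives an upper bound on $\xi_w$.

Si, Wang, Wang, Xiao and Zhang [7] developed a shooting method that computes $\xi_w$ and $K$ from the full effective potential. In their scan of the singlet extension of the Standard Model, deflagrations were the most common mode, and detonations appeared only together with them. General equations of state are also treated numerically in Refs. [8–10]. The algorithm of Ref. [10] decides existence from the entropy mismatch at the Jouguet velocity, where that mismatch is expected to be largest.

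These computations do not establish that the solution is unique, or that it remains an upper bound when the sound speeds vary. Neither property is obvious. Several profiles can share the same velocity and strength even for constant, unequal sound speeds [11], and varying sound speeds can remove whole branches of solutions [12]. Similarly, the usual model-independent estimates of $K$ [1, 13] need a wall velocity as input and assume constant sound speeds.

In this work we prove existence, uniqueness and the velocity bounds without a model equation of state, and we derive an optimal bound on $K$ that needs no wall velocity. To our knowledge these results are new. The tools are classical: the Taub adiabat [14], the Chapman–Jouguet entropy argument [15], the spherical piston problem [16], comparison for cooperative differential equations [17], and thermodynamic availability [18]. The main new step is to show that the spherical flow equations are cooperative in the two variables that an LTE wall conserves, and that the resulting ordering passes through the shock.

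Section 2 sets up the hydrodynamics. Section 3 determines the LTE solutions. Section 4 treats the energy budget and two test cases, and Section 5 concludes. Two technical arguments are given in the Appendix.

## 2 Hydrodynamics and Local Thermal Equilibrium

### 2.1 Equation of state: full effective potential

The pressure of each phase is $p=-V_{\rm eff}$, evaluated at the corresponding temperature-dependent minimum. The symmetric phase $p_s(T)$ is given for $T\ge T_0$ and the broken phase $p_b(T)$ for $0<T\le T_1$. Here $0<T_0<T_c<T_1$, and $p_s(T_c)=p_b(T_c)=p_c$. In each phase we define

$$s=\frac{dp}{dT},\qquad w=Ts,\qquad \rho=w-p,\qquad c^2=\frac{dp}{d\rho},\qquad X=\frac Ts .$$

We make three assumptions.

- **(A1)** Each pressure is $C^3$, $s>0$, and $0<c_{\min}\le c\le c_{\max}<1$.
- **(A2)** $T\,dc^2/dT>-2(1-c^2)$ in each phase.
- **(A3)** $X_b(p)>X_s(p)$ at every pressure common to the two phases.

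Near $c^2=1/3$, (A2) only requires $T\,dc^2/dT\gtrsim-4/3$. For $p\le p_c$, (A3) follows if $s_s(T)>s_b(T)$ on $[T_0,T_c]$. A given bubble probes a bounded range of temperatures, so the stable branches may be modified outside that range to meet the assumptions.

Direct differentiation gives

$$\frac{dT^2}{dp}=2X,\qquad \frac{dX}{dp}=-\frac{1-c^2}{s^2c^2},\qquad \frac{d^2X}{dp^2}=\frac{2(1-c^2)+T\,dc^2/dT}{Ts^3c^4}. \tag{2.1}$$

Thus $X(p)$ is decreasing and strictly convex. By (A3), $T_b(p)-T_s(p)$ has the sign of $p-p_c$. Since $w=T^2/X$,

$$w_b(p)<w_s(p)\qquad\text{for } p\le p_c . \tag{2.2}$$

We write $\Psi=w_b(T_c)/w_s(T_c)<1$.

As an auxiliary device, we continue both pressures to all $T>0$ by letting $c(T)$ level off quickly to a constant. This preserves (A1) and (A2). We never use (A3) or (2.2) on the continued parts.

### 2.2 Fluid motion and matching conditions

Let $v(\xi)$ be the fluid velocity at $\xi=\text{radius}/\text{time}$. We use the rapidities

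$$y=\operatorname{artanh}\xi,\qquad u=\operatorname{artanh}v,\qquad \eta=y-u,$$

and set $\mu=\tanh\eta$ and $m=1-\mu^2/c^2$. A *state* of a phase is a pair $(T,\eta)$ with $\eta>0$. It is subsonic, sonic or supersonic when $m$ is positive, zero or negative. The standard self-similar equations [1] become

$$\frac{du}{dy}=-\frac2m\Big(1-\frac\mu\xi\Big)=-\frac{2\sinh u}{m\sinh y\cosh\eta},\qquad \frac{d\ln T}{du}=\mu. \tag{2.3}$$

Define

$$B=T\cosh\eta,\qquad J=s\sinh\eta,\qquad Q=BJ,\qquad \Pi=p+Q\mu .$$

Here $J$, $Q$ and $\Pi$ are the fluxes of entropy, energy and momentum in the frame moving with velocity $\xi$. Their differentials are

$$d\ln B=d\ln T+\mu\,d\eta,\quad d\ln J=\frac{d\ln T}{c^2}+\frac{d\eta}{\mu},\quad \frac{d\Pi}{Q}=\frac{d\ln B}{\mu}+\mu\,d\ln J. \tag{2.4}$$

Solving these relations gives

$$\begin{aligned}
w\,d\ln B&=d\Pi-\mu\,dQ, & w\,d\ln J&=dQ/\mu-d\Pi,\\
w\,m\,d\ln T&=(1+\mu^2)(d\Pi-\tanh2\eta\,dQ), & m\,d\eta&=\mu\,(d\ln J-d\ln B/c^2).
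\end{aligned}\tag{2.5}$$

In these variables, Eq. (2.3) reads

$$\frac{d\ln B}{dy}=\mu,\qquad \frac{d\ln J}{dy}=\frac3\mu-\frac2\xi . \tag{2.6}$$

Across any front, $Q$ and $\Pi$ are continuous. We label the upstream side $+$ and the downstream side $-$, and write $\bar v_\pm=\tanh\eta_\pm$. The second law requires

$$r\equiv J_-/J_+=B_+/B_-\ge1,$$

and the LTE condition at the wall is $r=1$ [3]. From (2.5), and from $p_+-p_-=Q(\bar v_--\bar v_+)$, we obtain

$$Q\,d\ln r=\sinh(\eta_+-\eta_-)\cosh(\eta_++\eta_-)\,\big[d\Pi-\tanh(\eta_++\eta_-)\,dQ\big], \tag{2.7}$$

$$(1-\bar v_+\bar v_-)(B_+^2-B_-^2)=T_+^2-T_-^2-(X_++X_-)(p_+-p_-). \tag{2.8}$$

By (2.1) and (2.8), a compressive shock within one phase has $r>1$.

We consider the three standard modes, with $T_0\le T_N<T_c$ and $T_-\le T_1$. Let $y$ be the rapidity of the wall.

**(1) Detonation.** The upstream state is $(T_N,y)$, and $\operatorname{artanh}c_b(T_-)\le\eta_-<y$.

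**(2) Deflagration and (3) hybrid.** The wall satisfies

$$m_+>0,\qquad \eta_+<\eta_-=\min\{y,\ \operatorname{artanh}c_b(T_-)\}. \tag{2.9}$$

A subsonic compression wave, possibly of zero width, joins it to a shock that moves into plasma at rest at $T_N$. The solution is a deflagration if $\eta_-=y$ and a hybrid otherwise. We call any wall obeying (2.9) a *deflagration-type wall at $y$*.

The rarefaction wave behind a hybrid or detonation always exists (Appendix 6.1), so it imposes no further condition.

### 2.3 States with given fluxes

**Lemma 1.** *In each phase, the sonic states form a curve $\Pi=\Pi_0(Q)$ of slope $\tanh2\eta$. No state lies below this curve, and only the sonic state lies on it. Each point above it has exactly one subsonic state. It also has one supersonic state if $\Pi<p(0)+Q$, and none otherwise.*

*Proof.* At fixed $Q=w\sinh\eta\cosh\eta$, each $\eta>0$ determines $T$, and (2.4) gives

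$$\frac{d\Pi}{d\eta}=-\frac{w\,m}{\mu(1+c^{-2})}.$$

Where $m=0$ we have $d\ln T=-c\,d\eta$. There the derivative of $\eta-\operatorname{artanh}c$ is $1+T(dc^2/dT)/[2(1-c^2)]$, which is positive by (A2). Hence $m$ changes sign exactly once. So $\Pi$ falls from $+\infty$ to a minimum $\Pi_0$ and then rises to $p(0)+Q$. The slope of $\Pi_0$ follows from (2.5) with $m=0$. ∎

For a subsonic state of the symmetric phase, we call the supersonic state $(\hat T,\hat\eta)$ with the same fluxes its *partner*. We set $\hat\eta=\infty$ if there is none, which makes $\hat\eta$ continuous with values in $(0,\infty]$. A shock into plasma at rest lies exactly where $\hat\eta=y$, and then $T_N=\hat T$.

Two rules will let us continue families of fronts.

- **(R1)** A state cannot become sonic along a path with increasing $Q$ and $d\Pi/dQ>\tanh2\eta$ up to the endpoint. Otherwise $\Pi-\Pi_0$ would reach zero from above while increasing. The same holds for decreasing $Q$ and $d\Pi/dQ<\tanh2\eta$.
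- **(R2)** States of the two phases cannot share $(Q,\Pi,\eta)$ if the symmetric one has $T\ge T_0$ and either has $p\le p_c$. They would have equal $p$ and $w$, contradicting (2.2).

## 3 Analytic framework for the full effective potential

The usual procedure fixes $T_N$ and shoots for the wall. We instead construct the LTE walls first, since they do not depend on $T_N$, and then compute $T_N$ from them.

### 3.1 Walls in LTE

Since $\mu=JX/B$, an LTE wall has $\bar v_+=\lambda\bar v_-$ with $\lambda=X_+/X_-$.

**Lemma 2.** *Set $\bar v_-=\tanh y$, $\bar v_+=\lambda\bar v_-$ and $D=1-\bar v_+\bar v_-/c_-^2$. The equations*

$$\frac{d\ln T_-}{dy}=-\frac{\bar v_--\bar v_+}{D},\qquad \frac{d\ln T_+}{dy}=\lambda\,\frac{m_-}{m_+}\,\frac{\bar v_--\bar v_+}{D},\qquad T_\pm(0)=T_c, \tag{3.1}$$

*define LTE deflagration-type walls $W(y)$ up to a finite rapidity $y_*$ at which $m_-=0$. They satisfy $T_-<T_c<T_+$.*

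*Proof.* With $\bar v_+=\lambda\bar v_-$, the three matching conditions reduce to $B_+=B_-$ and $\Pi_+=\Pi_-$. At $y=0$ they hold for $T_\pm=T_c$, with Jacobian proportional to $s_s-s_b\ne0$. A solution therefore exists for small $y$.

Along this solution $B$ and $J$ are common to both sides. Continuity of $\Pi$ and (2.4) then give $d\ln B=\bar v_+\bar v_-\,d\ln J$. The last relation in (2.5), with $\eta_-=y$, yields

$$\frac{d\ln B}{dy}=\bar v_+\frac{m_-}{D},\qquad \frac{d\ln J}{dy}=\frac1{\bar v_-}\frac{m_-}{D}. \tag{3.2}$$

Equation (3.1) follows from (2.4).

While $m_\pm>0$, $T_-$ falls and $T_+$ rises, so $\lambda\le\Psi<1$ and $D>m_-$. Also $B$ increases from $T_c$, which confines the temperatures to

$$T_c\sqrt{1-c_{\max}^2}<T_-<T_c<T_+<T_c/\sqrt{1-c_{\max}^2}.$$

By (2.7), $d\Pi/dQ=\tanh(\eta_++\eta_-)>\tanh2\eta_+$, and $Q$ increases. Rule (R1) therefore keeps $m_+>0$. The solution continues until $m_-=0$, which happens at some $y_*\le\operatorname{artanh}c_{\max}$. ∎

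For $y>y_*$ we set $W(y)=W(y_*)$, which still obeys (2.9).

### 3.2 From the wall to the nucleation temperature

**Lemma 3.** *Start the flow at rapidity $y$ from a subsonic symmetric-phase state with $\eta<y\le\hat\eta$. It reaches exactly one shock. The temperature $\mathcal T$ ahead of that shock is a $C^1$ function of the starting data, and*

$$d\mathcal T=A_1\big[d\ln B-\mu\,dy\big]+A_2\Big[d\ln J-\Big(\frac3\mu-\frac2\xi\Big)dy\Big],\qquad A_1,A_2>0. \tag{3.3}$$

*Proof.* Appendix 6.1 shows that the flow reaches a point with $\hat\eta=y$ while $m>0$ and $u>0$. From (2.4) and (2.6),

$$\frac{dQ}{dy}=Q\Big(\mu+\frac3\mu-\frac2\xi\Big),\qquad \frac{d\Pi}{dy}=Q\Big(4-\frac{2\mu}\xi\Big).$$

Plasma at rest obeys the same equations with $\mu=\xi$. At a shock, the derivatives behind it therefore exceed those ahead of it by

$$\Delta\Big(\frac{dQ}{dy},\frac{d\Pi}{dy}\Big)=\frac{Q(\xi-\mu)}{\mu\xi}\,\big(3-\mu\xi,\ 2\mu\big). \tag{3.4}$$

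The partner changes as plasma at rest would, plus the change caused by (3.4). This increment has $dQ>0$ and slope less than $\xi$. By (2.5) it lowers the partner's $B$, raises its $J$, and so lowers $\hat\eta$, because the partner has $m<0$. Thus $d(\hat\eta-y)/dy<0$ at every zero of $\hat\eta-y$. The zero is unique and is a $C^1$ function of the data.

Now vary the starting state, and let $a=\delta\ln B$ and $b=\delta\ln J$ at fixed $y$. Linearizing (2.6) with (2.5) gives

$$\frac{da}{dy}=k\Big(b-\frac a{c^2}\Big),\qquad \frac{db}{dy}=\frac{3k}{\mu^2}\Big(\frac a{c^2}-b\Big),\qquad k=\frac{\mu(1-\mu^2)}m>0. \tag{3.5}$$

Both off-diagonal coefficients are positive, for any $c(T)$. A nonzero variation with $a,b\ge0$ therefore keeps these properties up to the shock.

The shock position also shifts, which adds a multiple of (3.4) to the mismatch of the fluxes. The combination $L=(3-\mu\xi)\,\delta\Pi-2\mu\,\delta Q$ annihilates that term, so it takes the same value on both sides. On the side with speed $\nu\in\{\mu,\xi\}$, Eq. (2.4) gives

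$$\frac LQ=\Big[\frac{3-\mu\xi}{\nu}-2\mu\Big]a+\Big[(3-\mu\xi)\nu-2\mu\Big]b .$$

Both brackets are positive, since $3-\mu\xi>2$ and $\mu\le\nu<1$. Behind the shock this gives $L>0$. Ahead of it, $a=\delta\ln\mathcal T$ and $b=a/c^2$, so $\delta\mathcal T>0$. Hence $A_1,A_2>0$. The $dy$ terms in (3.3) follow because $\mathcal T$ is constant along (2.6). ∎

For $y>\hat\eta$ we extend $\mathcal T$ continuously by setting $\mathcal T=\hat T$. For a deflagration-type wall, $\mathcal T$ and $\hat\eta$ refer to its upstream state. Such a wall satisfies

$$T_-\le T_c\ \text{ and }\ \mathcal T\ge T_0\quad\Longrightarrow\quad\hat\eta\neq\eta_- . \tag{3.6}$$

Indeed, $\hat\eta=\eta_-\le y$ would give $\hat T=\mathcal T\ge T_0$, contradicting (R2).

### 3.3 Walls that produce entropy

**Lemma 4.** *Take a deflagration-type wall at $y$ with $T_+\ge T_0$, $T_-\le T_1$ and $r\ge1$. Then $T_-<T_c$. If $r=1$, the wall is $W(y)$. If $r>1$, it is joined to $W(y)$ by a path of deflagration-type walls at the same $y$, along which $T_-$, $Q$, $B_+$ and $J_+$ strictly increase.*

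*Proof.* Since $\bar v_+<\bar v_-$, we have $p_+>p_-$. Suppose $p_-\ge p_c$. Then $T_-\ge T_s(p_-)$, and convexity together with (A3) gives

$$T_+^2-T_-^2\le2\int_{p_-}^{p_+}X_s\,dp<(X_++X_-)(p_+-p_-).$$

By (2.8) this means $r<1$. Hence $T_-<T_c$.

Now raise $T_-$, with $\eta_-$ fixed by (2.9). Either $d\eta_-=0$ or $m_-=0$, so $d\ln J_-=d\ln B_-/c_-^2$. Both differentials are positive, by (A2) in the sonic case. Thus $Q$ increases, and the path has the continuous slope

$$S=\frac{d\Pi}{dQ}=\frac{c_-^2+\bar v_-^2}{\bar v_-(1+c_-^2)},\qquad \tanh2\eta_-\le\frac{2c_-}{1+c_-^2}\le S<\frac1{\bar v_-}.$$

As long as $\eta_+<\eta_-$, it follows that

$$\bar v_+<\tanh2\eta_+<\tanh(\eta_++\eta_-)<S<1/\bar v_+ .$$

By (2.5) and (2.7), $T_+$, $B_+$ and $J_+$ increase and $r$ decreases. Rule (R2) prevents $\eta_+=\eta_-$, and (R1) prevents $m_+=0$. The path therefore continues to $T_-=T_c$.

The same construction applies to $W(y)$. By Lemma 1, a deflagration-type wall at $y$ is determined by $T_-$, so one of the two paths contains the other. On the longer path $r$ is strictly decreasing and equals 1 at $W(y)$. This proves both claims. ∎

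### 3.4 Deflagrations and hybrids

By Lemma 4, $W(y_*)$ is the only physical deflagration-type solution of the three matching conditions with $\bar v_-=c_b(T_-)$. It can therefore be found algebraically. Let $(\hat T_*,\hat\eta_*)$ be the partner of its upstream state, and define

$$T_{\min}=\begin{cases}\hat T_*&\text{if } y_*<\hat\eta_*<\infty\text{ and }\hat T_*\ge T_0,\\ T_0&\text{otherwise.}\end{cases} \tag{3.7}$$

The first case describes a shock touching the wall, the endpoint identified for constant sound speeds in Refs. [4, 5].

**Theorem 1.** *Assume (A1)–(A3), and let $T_0\le T_N<T_c$.*

*(a) An LTE deflagration or hybrid exists if and only if $T_N\ge T_{\min}$. It is unique. Its velocity $\xi_{\rm LTE}(T_N)$ is continuous, strictly decreasing in $T_N$, and tends to zero as $T_N\to T_c$.*

*(b) For $T_N\ge T_{\min}$, every deflagration or hybrid with $r>1$ has $\xi_w<\xi_{\rm LTE}(T_N)$.*

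*Proof of (a).* Let $\Theta(y)$ be the value of $\mathcal T$ for the wall $W(y)$ placed at rapidity $y$. By Lemmas 3 and 4, the LTE solutions correspond to the set

$$Y=\{y>0:\ y\le\hat\eta,\ \Theta(y)\ge T_0\},$$

with $T_N=\Theta(y)$.

For $y<y_*$, Eq. (3.2) and $m_-<D$ give

$$\frac{d\ln B}{dy}<\bar v_+,\qquad \frac{d\ln J}{dy}<\frac1{\xi_w}<\frac3{\bar v_+}-\frac2{\xi_w}.$$

For $y\ge y_*$ both derivatives vanish, so the same inequalities hold. By (3.3),

$$d\Theta/dy<0\qquad\text{wherever } y<\hat\eta. \tag{3.8}$$

As $y\to0$, we have $Q\to0$ and $\Pi\to p_c$, so $\hat\eta=\infty$ by Lemma 1. In this limit $\Theta\to T_c$ (Appendix 6.2). Hence $Y$ contains all small $y$.

Next start from any point of $Y$ and lower $y$. While $y\ge y_*$, $\hat\eta$ is constant, so $y<\hat\eta$. For $y\le y_*$ we have $\eta_-=y$, and (3.6) prevents $y=\hat\eta$ because $\Theta$ has only increased. So $Y$ is an interval starting at zero, on which $\Theta$ is strictly decreasing.

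This interval is bounded. The compression wave is subsonic and has $T\le T_+(y_*)$, so $Q$ is bounded, whereas at the shock $Q\ge w_s(T_0)\sinh y\cosh y$.

At the right endpoint of $Y$, either $\Theta=T_0$ or $y=\hat\eta$. In the second case (3.6) forces $y>y_*$, which is the first case of (3.7). Conversely, in the first case of (3.7), $\hat\eta_*$ belongs to $Y$ and is its largest element. Thus $\Theta$ maps $Y$ bijectively onto $[T_{\min},T_c)$.

*Proof of (b).* Let the solution have wall rapidity $y$, and follow the path of Lemma 4. Initially $\mathcal T=T_N$ and $\hat\eta\ge y\ge\eta_-$, so $\hat\eta>\eta_-$ by (3.6).

While $\hat\eta>\eta_-$, $\mathcal T$ increases strictly. Where $y\le\hat\eta$ this follows from (3.3). Where $y\ge\hat\eta$, the downstream state is sonic, so $S=\tanh2\eta_-<\tanh2\hat\eta$ and $\hat T$ increases by (2.5). By (3.6), the inequality $\hat\eta>\eta_-$ therefore persists to the end of the path, where $\Theta(y)>T_N$.

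If $y>\hat\eta$ at the end, then $y_*<\hat\eta_*<\infty$ and $T_{\min}=\Theta(y)>T_N$, contrary to the hypothesis. So $y\in Y$, and (3.8) gives $\xi_w<\xi_{\rm LTE}(T_N)$. ∎

The proof also removes the need for shooting. One integrates (3.1) once, starting from $T_c$. For each $\xi_w$, a single outward integration of (2.3) then gives $T_N$. For a prescribed $T_N\ge T_{\min}$, bisection on $Y$ is guaranteed to converge.

### 3.5 Detonations

**Theorem 2.** *Assume (A1)–(A3), and let $T_0\le T_N<T_c$.*

*(a) There is at most one LTE detonation. If it exists, with velocity $\xi_{\rm det}$, then a detonation obeys the second law exactly when $\xi_w\ge\xi_{\rm det}$.*

*(b) If an LTE detonation exists, so does an LTE deflagration or hybrid.*

*Proof of (a).* Take any detonation and increase $y$ at fixed $T_N$. Then $Q$ increases, with $d\Pi/dQ=\tanh2y>\tanh2\eta_-$. If the downstream state was sonic, the fluxes move above the sonic curve, and we follow the supersonic state. By (R1), (R2) and (2.5), this state stays supersonic, keeps $\eta_-<y$, and cools. The detonation therefore continues to all larger $y$.

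By Lemma 1 there is at most one detonation at each $y$, so all detonations form a single branch. On it, (2.7) gives

$$\frac{d\ln r}{dy}=\frac{\sinh^2(y-\eta_-)}{\sinh y\cosh y}>0, \tag{3.9}$$

which proves (a).

*Proof of (b).* Suppose $T_N<T_{\min}$, so that $T_{\min}=\hat T_*$. The shock touching $W(y_*)$ forms, together with that wall, a Jouguet detonation with upstream temperature $T_{\min}$. It has $r>1$, because the shock produces entropy and the wall conserves it.

Lower $T_-$ while keeping the downstream state sonic. Then $Q$ decreases, and

$$d\Pi/dQ=\tanh2\eta_-<\tanh(\hat\eta+\eta_-)<\tanh2\hat\eta .$$

By (2.5) and (2.7), $\hat T$ falls and $r$ rises. While $\hat T\ge T_N$, rules (R1) and (R2) keep the upstream state supersonic with $\hat\eta>\eta_-$. Moreover $\hat\eta$ is bounded because $Q$ is, and $w_->w_s(T_N)$ keeps $T_-$ away from zero.

We thus reach a Jouguet detonation at $T_N$ with $r>1$. By the proof of (a), it is the slowest member of its branch. Equation (3.9) then excludes an LTE detonation at $T_N$. ∎

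Part (b) explains why detonations never appeared alone in the scan of Ref. [7]. Part (a) shows that $\xi_{\rm det}$ should be read as a lower limit. A faster detonation can be steady only if it dissipates, which extends the quasi-static instability found in Ref. [4] to the full effective potential.

## 4 Energy budget and test cases

### 4.1 A sum rule and a sharp bound

Let $V_b$ be the volume of the broken phase, and define

$$\rho_{\rm kin}=\frac1{V_b}\int w\gamma^2v^2\,d^3x,\qquad K=\frac{\rho_{\rm kin}}{\rho_{\rm tot}},\qquad \Delta V=p_b(T_N)-p_s(T_N).$$

Here $\rho_{\rm tot}$ is the energy density before the transition. For one self-similar bubble, $K$ is the usual kinetic energy fraction [7].

**Theorem 3.** *Consider any flow in flat spacetime that develops from the symmetric phase at rest at $T_N$. Let it be localized or periodic, with thin fronts of negligible surface energy. Let $\sigma V_b\ge0$ be the total entropy produced. If $0<c\le1$ in both phases, then*

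$$\rho_{\rm kin}=2\,(\Delta V-T_N\sigma-U), \tag{4.1}$$

*where*

$$U=\frac1{V_b}\int d^3x\left[\frac{(\gamma T-T_N)^2}{2X(T)}+\int_T^{T_N}T'\Big(\frac1{X(T')}-\frac1{X(T)}\Big)dT'\right]\ge0$$

*and $X$ refers to the local phase. In particular,*

$$K\le\frac{2\,\Delta V}{\rho_{\rm tot}}. \tag{4.2}$$

*Under (A1)–(A3), the LTE deflagration has $\rho_{\rm kin}/\Delta V\to2$ as $T_N\to T_c$.*

*Proof.* The energy density is $w\gamma^2-p$ and the entropy density is $s\gamma$. Subtract $T_N$ times the entropy balance from the energy balance. Since $\rho-T_Ns=-p_s(T_N)$ initially,

$$\int\big[w\gamma^2-T_Ns\gamma-p(T)+p_s(T_N)\big]d^3x=-T_N\sigma V_b .$$

In the broken phase, substitute $p_s(T_N)=p_b(T_N)-\Delta V$. In either phase we have the identity

$$w\gamma^2-T_Ns\gamma=\tfrac12w\gamma^2v^2+\frac{(\gamma T-T_N)^2}{2X}-\frac{T_N^2-T^2}{2X}.$$

Together with $p(T_N)-p(T)=\int_T^{T_N}T'\,dT'/X(T')$, this gives (4.1). For $c\le1$, $1/X$ is nondecreasing in $T$ by (2.1), so $U\ge0$. The limit is proved in Appendix 6.2. ∎

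The bound involves the free energy difference, which for weak supercooling is much smaller than the latent heat. It assumes neither LTE at the wall nor spherical symmetry, so it also holds during and after bubble collisions.

Inserting (4.2) into the sound-wave fit used in Ref. [7], whose lifetime factor is at most one, gives

$$\Omega_{\rm sw}h^2\le1.06\times10^{-5}\,\frac H\beta\Big(\frac{100}{g_*}\Big)^{1/3}\xi_w\Big(\frac{\Delta V}{\rho_{\rm tot}}\Big)^2 .$$

For deflagrations and hybrids with $T_N\ge T_{\min}$, Theorem 1 allows $\xi_w$ to be replaced by $\xi_{\rm LTE}$.

### 4.2 Bag model

Take $p_s=a_sT^4/3-\epsilon$ and $p_b=a_bT^4/3$, so that $\Psi=a_b/a_s$ and $\alpha_N=\epsilon/(a_sT_N^4)$. Assumptions (A1)–(A3) hold at all temperatures.

Since $Q/B^4=\tfrac43a\mu(1-\mu^2)$, the wall $W(y_*)$ obeys $\bar v_+(1-\bar v_+^2)=2\Psi/(3\sqrt3)$. The subsonic root is $\bar v_+=z/\sqrt3$, with $z=2\sin(\tfrac13\arcsin\Psi)$.

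In the symmetric phase $\Pi=\tfrac14Q(3\mu+1/\mu)-\epsilon$, so the partner has speed $1/(\sqrt3z)$. Matching it to the sonic downstream state turns $T_N\ge T_{\min}$ into

$$\alpha_N\le\frac{(1-z)^2}{3z^2-1}\qquad\text{for }\ \Psi>\frac4{3\sqrt3}\approx0.77 .$$

For $\Psi\le4/(3\sqrt3)$ there is no partner, and an LTE solution exists at every $T_N<T_c$. This agrees with the numerical observation of Ref. [4] that a solution almost always exists for $\Psi\lesssim0.8$.

For the efficiency factor $\kappa=\rho_{\rm kin}/\epsilon$, Eq. (4.2) becomes

$$\kappa\le2\big[1-(T_N/T_c)^4\big].$$

Any input velocity that gives a larger $\kappa$ violates the second law.

### 4.3 Weak transitions

As an independent check of (4.1), we linearize in $\delta=1-\Psi$, with both sound speeds equal to $c$ at leading order. This subsection is a leading-order expansion for $x=\xi_w/c<1$ and $\delta\ll(1-x)^2$. It is not used in the proofs.

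The wall conditions give

$$\ln\frac{T_\pm}{T_c}=\pm\frac{\delta\,\xi_w^2}{2(1-x^2)},\qquad u_+=\frac{\delta\,\xi_w}{1-x^2}.$$

Equation (2.3) gives the acoustic piston flow [16],

$$v=A(\xi^{-2}-c^{-2}),\qquad \ln(T/T_N)=2A(\xi^{-1}-c^{-1}),\qquad A=\frac{\delta\,\xi_w^3}{(1-x^2)^2}.$$

Matching at the wall, and using $\Delta V=\delta\,w\ln(T_c/T_N)$, we find

$$\frac{\Delta V}{w}=\frac{\delta^2\xi_w^2\,(3-x)}{2(1-x)(1+x)^2},\qquad \frac{\rho_{\rm kin}}{\Delta V}=\frac{2(3+x)}{(3-x)(1+x)^2}. \tag{4.3}$$

In units of $wA^2(1-x)^3/\xi_w^4$, direct integration gives $\rho_{\rm kin}=3+x$ and $2U=4x+x^2-x^3$. Their sum is $(3-x)(1+x)^2=2\Delta V$, as (4.1) requires when the shock entropy is negligible.

The ratio $\rho_{\rm kin}/\Delta V$ in (4.3) falls from 2 to 1 as $x$ goes from 0 to 1. Weak LTE deflagrations therefore lie within a factor of two of the bound.

## 5 Conclusion

For any effective potential satisfying (A1)–(A3), we have shown the following.

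- The LTE deflagration or hybrid is unique and exists exactly for $T_{\min}\le T_N<T_c$. The whole branch can be computed without shooting.
- Its velocity bounds that of every deflagration or hybrid at the same $T_N$, whatever the source of friction.
- An LTE detonation is unique, gives a lower bound on detonation velocities, and is always accompanied by an LTE deflagration or hybrid.
- The kinetic energy fraction obeys $K\le2\Delta V/\rho_{\rm tot}$, and the constant cannot be improved.

The assumptions must be checked for each model, and we have performed no numerical scan. In particular, (A2) can fail near the spinodal point of the superheated broken phase. Theorems 1 and 2 cover the three standard modes at zero chemical potential, and do not cover the inverse and mixed modes of Ref. [11]. They classify steady solutions and leave open whether a nucleated bubble reaches them [19].

## 6 Appendix

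### 6.1 Existence of the shock and of the rarefaction wave

We use $u$ as the independent variable and lower it from its initial value $u_0>0$. Equation (2.3) is then regular at $m=0$. The temperature falls by at most a factor $e^{-u_0}$, so it stays in a compact range. For $\zeta=\operatorname{artanh}c-\eta$ we find

$$\frac{dy}{du}=-R\,\frac\zeta u,\qquad \frac{d\zeta}{du}=G+R\,\frac\zeta u, \tag{6.1}$$

where

$$G=1+\frac{\mu\,T\,dc^2/dT}{2c(1-c^2)},\qquad R=\frac{u}{\sinh u}\,\frac{\sinh\zeta}{\zeta}\,\frac{\sinh(\eta+u)\sinh(2\eta+\zeta)}{2\cosh\eta\,\sinh^2(\eta+\zeta)} .$$

By (A2), $G\ge G_0>0$ whenever $\mu\le c$. For $\eta$ in a compact subset of $(0,\infty)$, $R$ is bounded below by a positive constant, and $R=1+O(u+|\zeta|)$.

*Compression wave.* Here $\zeta>0$ initially. While this holds, $\eta$ increases and stays below $\operatorname{artanh}c_{\max}$. Suppose $\zeta>0$ for all $u\in(0,u_0]$. Then $d\ln\zeta/d\ln u\ge R$, which gives first $\zeta\to0$ and then $\zeta=O(u^{3/4})$. Hence $(R-1)\zeta/u\to0$, and for small $u$

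$$\frac{d(\zeta/u)}{d\ln u}=G+(R-1)\frac\zeta u\ge\frac{G_0}2 .$$

This forces $\zeta/u\to-\infty$ as $u\to0$, a contradiction.

So the flow becomes sonic at some $u>0$, where $\hat\eta=\eta<y$. Since $\hat\eta\ge y$ initially, it passes through $\hat\eta=y$ before that point.

*Rarefaction wave.* Here $\zeta\le0$ initially. Since $d\zeta/du=G>0$ at $\zeta=0$, we have $\zeta<0$ for all $0<u<u_0$. Thus $y$ decreases monotonically as $u$ decreases, and it stays above $\operatorname{artanh}c_{\min}$. Both $y$ and $T$ converge as $u\to0$, and integrability of $dy/du$ forces $\zeta\to0$. The profile is single-valued and joins plasma at rest at $\xi=c$.

### 6.2 The slow-wall limit

Let $\xi_w\to0$ along the LTE branch, with $\delta=1-\Psi$ fixed and not necessarily small. Write $w_c=w_s(T_c)$. Lemma 2 gives

$$u_+=\delta\,\xi_w(1+o(1)),\qquad \ln(T_+/T_c)=\tfrac12\delta(1-\delta)\,\xi_w^2(1+o(1)).$$

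In the compression wave, $m\le1$ and $\eta<y$. Equation (2.3) then gives $d\ln u/d\ln\xi\le-2$, so

$$u\,\xi^2\le u_+\xi_w^2 .$$

The shock lies at $\xi>c_{\min}$, so the fluid rapidity just behind it is $u_{\rm sh}=O(\xi_w^3)$. The matching conditions at the shock give $\sinh^2u_{\rm sh}=\Delta p\,\Delta\rho/(w_1w_2)$, where $\Delta$ denotes the jump and $w_{1,2}$ are the enthalpies on its two sides. By (A1), the jump in $\ln T$ is therefore also $O(\xi_w^3)$. Integrating $d\ln T=\mu\,du$ yields

$$0\le\ln\frac{T_+}{T_N}\le\int_0^{u_+}\frac{\xi_w\sqrt{u_+/u}-\tanh u}{1-u_+}\,du+O(\xi_w^3)=\Big(2\delta-\frac{\delta^2}2\Big)\xi_w^2(1+o(1)).$$

In particular $T_N\to T_c$, as used in Theorem 1. Subtracting $\ln(T_+/T_c)$, and using $\Delta V=\delta\,w_c\ln(T_c/T_N)(1+o(1))$, we obtain

$$\Delta V\le\tfrac32\,w_c\,\delta^2\xi_w^2\,(1+o(1)). \tag{6.2}$$

On any fixed range $1\le\xi/\xi_w\le M$, Eq. (2.3) gives $d\ln u/d\ln\xi\to-2$ uniformly. There $v=\delta\,\xi_w^3\,\xi^{-2}(1+o(1))$, and hence

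$$\rho_{\rm kin}\ge3\,w_c\,\delta^2\xi_w^2\,(1-1/M)(1+o(1)). \tag{6.3}$$

Since $M$ is arbitrary, (6.2) and (6.3) give $\liminf\rho_{\rm kin}/\Delta V\ge2$. Together with (4.2), the limit equals 2. Both estimates are then asymptotic equalities, so we also obtain

$$\xi_{\rm LTE}^2=\frac{2\,(T_c-T_N)}{3(1-\Psi)\,T_c}\,(1+o(1)).$$
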